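# Degenerating Simplices and the Divergence Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A short proof is given of Luo's theorem that the volume of a spherical or hyperbolic simplex extends continuously to the closure of the space of dihedral angles. The one estimate needed comes from the divergence theorem.*

## §1. Introduction

**1.1.** A triangle with angles $\alpha,\beta,\gamma$ in constant curvature $k=\pm1$ has area $k(\alpha+\beta+\gamma-\pi)$, and this expression stays continuous as the triangle degenerates. Milnor [Mi] conjectured that the volume of simplices has the same continuity in all dimensions, and Luo [Lu] proved the conjecture. This note gives a short proof.

Fix $n\ge2$. All simplices are compact and non-degenerate. If $\sigma$ is an $n$-simplex with vertices $v_1,\dots,v_{n+1}$, let $\tau_i$ be the face opposite $v_i$. Let $a_{ij}$ be the dihedral angle between $\tau_i$ and $\tau_j$, and put $a_{ii}=\pi$. Write $X_n(1)$ and $X_n(-1)$ for the sets of *angle matrices* $[a_{ij}]$ of spherical and of hyperbolic $n$-simplices. Simplices with the same angle matrix are isometric, so volume is a function $V$ on $X_n(k)$.

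**Theorem 1.1** (Luo). *For $k=1$ and $k=-1$, the function $V:X_n(k)\to\mathbf R$ has a continuous extension to the closure of $X_n(k)$ in $\mathbf R^{(n+1)\times(n+1)}$.*

The spherical case is easy because the sphere has finite volume. In the hyperbolic case one must show that no volume escapes to infinity. We do this with the following estimate.

**Theorem 1.2.** *For each $n\ge3$ there is a constant $C_n$ with the following property. If $\sigma$ is a hyperbolic $n$-simplex and $p\in H^n$ is within distance $r$ of each of the $n+1$ hyperplanes bounding $\sigma$, then*
$$\int_\sigma\cosh d(p,x)\,dx\le C_n\sinh r .$$

In particular, the part of $\sigma$ at distance more than $R$ from $p$ has volume at most $C_n\sinh r/\cosh R$.

We know of two earlier proofs of Theorem 1.1. Luo proves a qualitative form of this tail bound, for $p\in\sigma$, by a case analysis of colliding vertices. It relies on Ratcliffe's continuity theorem for generalized simplices and on the volume of ideal tetrahedra. To apply the bound, he perturbs the Gram matrices to separate their eigenvalues, and he shows that his base point lies in the simplex.

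Rivin [Ri1], [Ri2] instead estimates the derivatives of $V$ by the Schläfli formula. Passing from derivatives to boundary values requires regularity of the boundary of $X_n(k)$. In $H^3$ he also needs a logarithmic bound on edge lengths and the Sobolev embedding theorem. His papers go on to treat Hölder regularity and other polytopes, which we do not consider.

The proof below uses the spectral theorem, the divergence theorem and the basic convergence theorems for integrals. It is the same for all $n\ge3$, it does not distinguish types of degeneration, and it needs no description of $X_n(k)$ or of its boundary.

**1.2.** Luo also gives a matrix version of his theorem, for the function
$$F(G)=\sqrt{|\det \operatorname{ad}(G)|}\int_{\mathbf R^{n+1}_{\ge0}}e^{-x^t\operatorname{ad}(G)x}\,dx ,$$
where $G=[-\cos a_{ij}]$ and $\operatorname{ad}(G)$ is the adjugate of $G$. By a classical formula (see [Vi]), $F(G)=V\cdot\int_0^\infty t^ne^{-t^2}dt$ in both geometries. The matrix version thus says that $V$ extends continuously to the closure of $X_n(1)\cup X_n(-1)$. This follows from Theorem 1.1 once the two extensions are known to agree where both are defined, so we prove that too.

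**Theorem 1.3.** *Both extensions in Theorem 1.1 vanish on $\overline{X_n(1)}\cap\overline{X_n(-1)}$.*

The full zero set of the extensions is determined in [GL] and [Ri2].

**1.3.** Section 2 contains the linear algebra and the spherical case. In §3 we deduce the hyperbolic case and Theorem 1.3 from Theorem 1.2, which is proved in §4.

**1.4.** The plan of combining almost everywhere convergence with a tail bound is Luo's. So are the spherical argument and the idea of positioning a simplex by diagonalizing its Gram matrix. What we need of these is proved below. Compactness of the set of normal vectors is used in [GL] and [Ri2] to study the zero set. Identity (4.1) is the polyhedral case of a classical formula of Minkowski type; see [LX, (6.8)] for smooth domains. The boundedness of the volumes of hyperbolic $n$-simplices, which we recover in §4, is well known [Th].

Our contribution is to obtain the tail bound from (4.1), with no need for $p$ to lie in $\sigma$, and to replace the perturbation argument by the uniqueness statement in Lemma 2.4.

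## §2. Preliminaries on Simplices and Their Normal Vectors

### 2.1. Gram Matrices

For $k=\pm1$, let $S=\operatorname{diag}(1,\dots,1,k)$ and $\langle x,y\rangle=x^tSy$ on $\mathbf R^{n+1}$. Put
$$M=\{x\in\mathbf R^{n+1}:\langle x,x\rangle=k\}.$$
For $k=1$ this is the unit sphere. For $k=-1$ it is the hyperboloid of *two* sheets, and $H^n$ is the sheet $x_{n+1}>0$. Integrals over $M$ are taken with respect to Riemannian volume. For $p,x\in H^n$ we have $\cosh d(p,x)=-\langle p,x\rangle$. If $\langle w,w\rangle=1$, the distance $\rho$ from $p$ to the hyperplane $w^\perp\cap H^n$ satisfies $\sinh\rho=|\langle p,w\rangle|$.

Let $W$ be any square matrix, possibly singular, with columns $w_1,\dots,w_{n+1}$. Its *Gram matrix* is $W^tSW=[\langle w_i,w_j\rangle]$. Define
$$P(W)=\{x\in M:\langle x,w_i\rangle\ge0\text{ for all }i\},$$
and let $\chi_W$ be the characteristic function of $P(W)$. The *angle Gram matrix* of a simplex is $G=[-\cos a_{ij}]$. Its diagonal entries are $1$.

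**Lemma 2.1.** *The angle Gram matrix $G$ of a simplex $\sigma$ has the same signature as $S$. If $W^tSW=G$, then $P(W)$ is a simplex isometric to $\sigma$, and the columns of $W$ are its inward unit normals.*

**Proof.** Let the columns of $W_0$ be the inward unit normals of $\sigma$. Up to positive factors, they form the basis dual to the vertices. So $W_0$ is invertible, and $P(W_0)$ is the intersection of $M$ with the cone spanned by the vertices, which is $\sigma$. By the definition of dihedral angles, $G=W_0^tSW_0$. This gives the signature. If also $W^tSW=G$, then $L=WW_0^{-1}$ satisfies $L^tSL=S$. Hence $L$ is an isometry of $M$ taking $\sigma$ to $P(W)$ and the normals of $\sigma$ to the columns of $W$. QED

**Lemma 2.2.** *If $W_m\to W$ and the diagonal entries of $W^tSW$ are $1$, then $\chi_{W_m}\to\chi_W$ almost everywhere on $M$.*

**Proof.** The hypersurfaces $w_i^\perp\cap M$ have measure zero. If $x$ lies on none of them, then each $\langle x,w_i\rangle$ keeps its sign under small changes of $W$. So $\chi_{W_m}(x)=\chi_W(x)$ for large $m$. QED

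### 2.2. A Proof of Theorem 1.1 in the Spherical Case

Let $k=1$. On the closure of $X_n(1)$, the matrix $G=[-\cos a_{ij}]$ is positive semi-definite with unit diagonal. Its positive semi-definite square root $\sqrt G$ depends continuously on $G$ and has Gram matrix $G$. By Lemma 2.2 and bounded convergence, $\operatorname{vol}P(\sqrt G)$ is a continuous function on the closure. By Lemma 2.1, it equals $V$ on $X_n(1)$. QED

### 2.3. Balanced Matrices and Hyperbolic Simplices

Let $k=-1$. We need a substitute for $\sqrt G$. Call a square matrix *balanced* if its last row is orthogonal, in the Euclidean sense, to all its other rows. This is a closed condition.

**Lemma 2.3.** *Let $G$ be the angle Gram matrix of a hyperbolic $n$-simplex. There is a balanced matrix $W$ with Gram matrix $G$ such that $P(W)\subset H^n$ and all entries of $W$ have absolute value at most $\sqrt{n+1}$.*

**Proof.** By the spectral theorem and Lemma 2.1, we have $G=\sum_i\lambda_iu_iu_i^t$, where the $u_i$ are orthonormal and $\lambda_1,\dots,\lambda_n>0>\lambda_{n+1}$. The entries of $G$ lie in $[-1,1]$, so $|\lambda_i|\le n+1$. Let $W$ have rows $\sqrt{|\lambda_i|}\,u_i^t$. Then $W$ is balanced, its entries satisfy the bound, and $W^tSW=G$. If the simplex $P(W)$ lies in the lower sheet, change the sign of $u_{n+1}$. QED

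**Lemma 2.4.** *Let $W$ be any balanced matrix, possibly singular, and let $G=W^tSW$. Then $W^tW=\sqrt{G^2}$, and $\operatorname{vol}P(W)$ depends only on $G$.*

**Proof.** Let $A$ consist of the first $n$ rows of $W$, and let $b^t$ be the last row. Then
$$G=A^tA-bb^t,\qquad W^tW=A^tA+bb^t .$$
Since $Ab=0$, these two matrices have the same square. Hence $W^tW=\sqrt{G^2}$, and so $G$ determines both $A^tA$ and $bb^t$. Two lists of vectors in a Euclidean space with the same inner products differ by an orthogonal map. Thus any other balanced matrix with Gram matrix $G$ has the form $LW$, where $L=\operatorname{diag}(Q,\pm1)$ and $Q\in O(n)$. Such an $L$ is an isometry of $M$, and $P(LW)=LP(W)$. QED

## §3. A Proof of Theorem 1.1 in the Hyperbolic Case, Assuming Theorem 1.2

**3.1.** For $n=2$ the extension is $\pi-\alpha-\beta-\gamma$, so let $n\ge3$. Fix $a=[a_{ij}]$ in the closure of $X_n(-1)$ and put $G=[-\cos a_{ij}]$. Take any sequence $a^{(m)}\in X_n(-1)$ converging to $a$. Let $W_m$ be the corresponding matrices from Lemma 2.3, so that $V(a^{(m)})=\operatorname{vol}P(W_m)$.

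Let $p=(0,\dots,0,1)^t$. Then $\cosh d(p,x)=x_{n+1}$ on $H^n$, and every column $w$ of $W_m$ satisfies $|\langle p,w\rangle|\le\sqrt{n+1}$. Theorem 1.2 therefore gives
$$\int_M|x_{n+1}|\,\chi_{W_m}\,dx\le C\quad\text{for all }m,\qquad\text{where } C=C_n\sqrt{n+1}. \tag{3.1}$$

Suppose first that $W_m$ converges to a matrix $W$. Then $W$ is balanced and has Gram matrix $G$. By Lemma 2.2, $\chi_{W_m}\to\chi_W$ almost everywhere. By Fatou's lemma, (3.1) also holds for $W$. In particular $\operatorname{vol}P(W)\le C$, since $|x_{n+1}|\ge1$ on $M$. For every $T>1$ we now have
$$\bigl|\operatorname{vol}P(W_m)-\operatorname{vol}P(W)\bigr|\le\int_{M\cap\{|x_{n+1}|\le T\}}|\chi_{W_m}-\chi_W|\,dx+\frac{2C}{T}.$$
The integral is over a compact set, so it tends to $0$ by bounded convergence. As $T$ is arbitrary, $V(a^{(m)})\to\operatorname{vol}P(W)$.

In general, the sequence $W_m$ is bounded. So each of its subsequences has a further subsequence to which the last paragraph applies. By Lemma 2.4, the limit obtained is always the same finite number,
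$$\overline V(a)=\operatorname{vol}P(W),\qquad W\text{ any balanced matrix with }W^tSW=G. \tag{3.2}$$
Hence $V(a^{(m)})\to\overline V(a)$ for every sequence in $X_n(-1)$ converging to $a$.

Constant sequences show that $\overline V$ extends $V$. To see that $\overline V$ is continuous, let $b^{(m)}\to a$ in the closure. Choose $a^{(m)}\in X_n(-1)$ within $1/m$ of $b^{(m)}$ such that $|V(a^{(m)})-\overline V(b^{(m)})|<1/m$. Then $a^{(m)}\to a$, and so $\overline V(b^{(m)})\to\overline V(a)$. QED

**3.2.** We now prove Theorem 1.3. For $n=2$ the two extensions are non-negative and are negatives of each other on the intersection, so both vanish there. Let $n\ge3$, let $a$ lie in both closures, and put $G=[-\cos a_{ij}]$. As a limit of spherical angle Gram matrices, $G$ is positive semi-definite.

Consider a hyperbolic simplex with vertices $v_i$, inward unit normals $w_i$ and angle Gram matrix $G'$. Write $v_1=-\sum_ic_iw_i$. Then
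$$c_i=-\frac{\langle v_1,v_i\rangle}{\langle w_i,v_i\rangle}>0,\qquad c^tG'c=\langle v_1,v_1\rangle<0 .$$
Rescale $c$ to Euclidean length $1$, let $G'\to G$, and pass to a subsequence. We obtain a unit vector $c$ with non-negative entries and $c^tGc\le0$.

Each extension has the value $\operatorname{vol}P(W)$ at $a$, where $W=\sqrt G$ for $k=1$ and $W$ is as in (3.2) for $k=-1$. In both cases $W^tW=\sqrt{G^2}=G$, so $Wc=0$. Thus the columns $w_i$ of $W$ satisfy $\sum_ic_i\langle x,w_i\rangle=0$ for all $x$. On $P(W)$ every term of this sum is non-negative. Choosing $i$ with $c_i>0$, we get $P(W)\subset w_i^\perp$, so $\operatorname{vol}P(W)=0$. QED

## §4. A Proof of Theorem 1.2

**4.1.** Put $f(x)=\cosh d(p,x)=-\langle p,x\rangle$, and consider the vector field
$$Z(x)=f(x)\,x-p$$
on $H^n$. It is tangent to $H^n$ because $\langle Z(x),x\rangle=0$. Its derivative along a tangent vector $u$ is $df(u)\,x+f(x)\,u$, whose tangential part is $f(x)\,u$. Hence $\operatorname{div}Z=nf$.

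Let $w_i$ be the inward unit normal of the face $\tau_i$. On $\tau_i$ we have $\langle x,w_i\rangle=0$, so the outward component $\langle Z,-w_i\rangle$ is the constant $\langle p,w_i\rangle$. The divergence theorem on the compact simplex $\sigma$ gives
$$n\int_\sigma\cosh d(p,x)\,dx=\sum_{i=1}^{n+1}\langle p,w_i\rangle\operatorname{vol}_{n-1}(\tau_i). \tag{4.1}$$

**4.2.** Let $\nu_n$ be the supremum of the volumes of hyperbolic $n$-simplices. The hypothesis of Theorem 1.2 says that $|\langle p,w_i\rangle|\le\sinh r$ for all $i$. So if $\nu_{n-1}$ is finite, (4.1) proves the theorem in dimension $n$ with
$$C_n=\frac{n+1}{n}\,\nu_{n-1}.$$

Finiteness follows by induction. The area formula gives $\nu_2\le\pi$. Suppose that $n\ge3$ and $\nu_{n-1}<\infty$, so that the theorem holds in dimension $n$. By Lemmas 2.1 and 2.3, every hyperbolic $n$-simplex is isometric to one that satisfies the hypothesis with $p=(0,\dots,0,1)^t$ and $\sinh r=\sqrt{n+1}$. Since $\cosh\ge1$, we get $\nu_n\le C_n\sqrt{n+1}<\infty$. QED
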